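\documentclass[11pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{denot}[thm]{Notation}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\Est}{\mathrm{E}}
\newcommand{\HHH}{\mathbb{H}^3}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\ph}{p_{1/2}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NP}{\mathcal{N}}
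\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pos}{pos}

\title{Boundaries of ends of percolation clusters in $\HHH$:\\ fibrous clusters and the fourth phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czajkowski proved that in Bernoulli bond percolation on a transitive graph in $\mathbb H^d$ all ends of clusters have one-point boundaries when $p$ is below a certain threshold $p_0$. For cocompact graphs in $\HHH$ we describe the boundaries of ends for every $p$. They are pairwise disjoint, and those with more than one point are non-random: they are limit sets of one-ended, quasiconvex, almost malnormal subgroups. It follows that Czajkowski's conclusion holds in the whole non-uniqueness phase for non-Haken manifolds and for regular tilings. On the other hand, some compact right-angled polyhedra give graphs with an additional phase transition strictly between $\pc$ and $\pu$.
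\end{abstract}

\section{Introduction}

The dissertation \cite{Cz} is motivated by a picture proposed by Dymara. On the graph of a tiling of $\HHH$ by compact tiles, percolation clusters should look successively $0$-, $1$-, $2$- and $3$-dimensional as the parameter $p$ grows. The non-uniqueness phase $(\pc,\pu)$ would then split into a ``fibrous'' part and a ``fan-shaped'' part. In this paper we decide for which groups this can happen.

\subsection{The graph and the main theorem}

We use the ball model of $\HHH$, with ideal boundary $\Sph$. For $A\subseteq\HHH$ we write $\partial A=\overline A\cap\Sph$, and $\bd A$ for the topological boundary of $A$ in $\HHH$.

\begin{assm}\label{assmG}
$G=(V,E)$ is a connected, locally finite, simple graph with $V\subseteq\HHH$. A discrete cocompact group $\Gamma$ of isometries of $\HHH$ acts on $G$ by automorphisms, with finitely many orbits of vertices. Edges are drawn as geodesic segments, and any crossings are ignored. A vertex $o$ is placed at the centre of the ball.
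\end{assm}

Let $\omega$ be $p$-Bernoulli bond percolation on $G$, let $C(v)$ be the cluster of $v$, and put $\tau_p(u,v)=\Pr_p(u\conn v)$. As usual, $\pc$ and $\pu$ are the infima of the $p$ for which there is a.s.\ at least one, respectively exactly one, infinite cluster.

\begin{df}
An \emph{end} $e$ of a cluster $C$ assigns to each finite $F\subseteq E$ an infinite component $e(F)$ of $C\sm F$, so that $e(F)$ decreases as $F$ increases. Its \emph{boundary} is $\partial e=\bigcap_F\partial e(F)$. This is a continuum, being a directed intersection of the continua $\overline{e(F)}$. We call $e$ \emph{thin} if $\partial e$ is a point, and \emph{thick} otherwise. Following \cite{Cz}, put
\begin{gather*}
\NP=\{p:\Pr_p(\xi\in\partial C(o))=0\text{ for all }\xi\in\Sph\},\qquad p_0=\sup\NP,\\
\ph=\sup\{p:\text{a.s.\ all ends of all clusters are thin}\}.
\end{gather*}
\end{df}

The main theorem of \cite[Chapter 3]{Cz}, published in \cite{CzThin}, says that all ends are thin when $p<p_0$. Our description for general $p$ uses the following subgroups.

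\begin{df}
A subgroup $H\le\Gamma$ is \emph{isolated} if it is convex cocompact, its limit set $\Lambda_H$ is a continuum with more than one point, and $g\Lambda_H\cap\Lambda_H=\emptyset$ for all $g\in\Gamma\sm H$. Equivalently, $H$ is one-ended, quasiconvex and almost malnormal.
\end{df}

The group $\Gamma$ itself is isolated. The limit set of any other isolated subgroup is a proper subset of $\Sph$, so it has Lebesgue measure zero \cite{Ahl}.

\begin{thm}[main theorem]\label{mainthm}
Let $G$ satisfy Assumption \ref{assmG} and let $p\in[0,1]$. There is a non-random $\Gamma$-invariant family $\M_p$ of pairwise disjoint limit sets of isolated subgroups, with finitely many $\Gamma$-orbits, such that the following hold.
\begin{enumerate}
\item[(a)] A.s.\ the map $e\mapsto\partial e$ is a bijection from the set of thick ends of all clusters onto $\M_p$.
\item[(b)] A.s.\ distinct ends, of one cluster or of two, have disjoint boundaries. The boundaries of the ends of a cluster $C$ are the connected components of $\partial C$.
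\item[(c)] $\Pr_p(\xi\in\partial C(o))>0$ if and only if $\xi\in\bigcup\M_p$.
\item[(d)] $\M_p=\{\Sph\}$ if and only if there is a.s.\ a unique infinite cluster.
\item[(e)] $\M_p=\emptyset$ if and only if $\tau_p(u,v)\to0$ as the distance between $u$ and $v$ tends to infinity. The decay is then exponential.
\end{enumerate}
\end{thm}

\begin{cor}\label{maincor}
A.s.\ all ends are thin if and only if $p\in\NP$. In that case the boundaries of the clusters are pairwise disjoint and totally disconnected. Moreover $\pc<p_0=\ph$. Whenever there is no unique infinite cluster, $\partial C(o)$ a.s.\ has Lebesgue measure zero.
\end{cor}

Whether $\ph$ can differ from $\pu$ is now a question about the group.

\begin{thm}\label{dichotomy}
Let $\Gamma$ be a discrete cocompact group of isometries of $\HHH$.
\begin{enumerate}
\item[(a)] Suppose that $\Gamma$ has no proper isolated subgroup. Then for every $G$ as in Assumption \ref{assmG} and every $p$ without a unique infinite cluster, a.s.\ all ends are thin. Thus $p_0=\ph=\pu$. This applies whenever $\Gamma$ has property FA, that is, whenever each action of $\Gamma$ on a simplicial tree fixes a point.
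\item[(b)] If $\Gamma$ has a proper isolated subgroup, then some Cayley graph of $\Gamma$ has $\pc<\ph<\pu<1$.
\end{enumerate}
\end{thm}

\begin{exmp}
Fundamental groups of closed orientable non-Haken hyperbolic $3$-manifolds have property FA \cite{Sha}. So do the reflection groups of compact Coxeter tetrahedra, because their generators and the pairwise products of these have finite order \cite[I.6.5]{Ser}. Hence $p_0=\pu$ for the graphs of the four regular tilings of $\HHH$ by compact tiles. One of these is the standard Cayley graph of the reflection group of the right-angled dodecahedron.
\end{exmp}

It is suggested in \cite{Cz,CzThin} that $p_0=\pu$ for the standard Cayley graph of every cocompact reflection group in $\HHH$. This fails, and Dymara's four phases do occur among these graphs.

\begin{thm}\label{fourphases}
There are compact right-angled polyhedra $\Pi_n\subseteq\HHH$ with $10n+12$ faces, and constants $c_1,c_2>0$, such that the standard Cayley graphs $G_n$ of their reflection groups satisfy
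\[
\ph(G_n)\le c_1n^{-1/3}\qquad\text{and}\qquad\pu(G_n)\ge c_2 .
\]
In particular $0<\pc<p_0=\ph<\pu<1$ for all large $n$.
\end{thm}

By Theorem \ref{mainthm} and Corollary \ref{maincor}, the largest topological dimension of the boundary of a cluster equals $-1$, $0$, $1$ and $2$ in the four successive phases.

\subsection{Remarks on earlier work and on the proof}

For tilings of $\mathbb H^2$, ends are thin throughout the non-uniqueness phase, by work of Lalley \cite{Lal} and Czajkowski \cite{CzPlane}; see also \cite{BS}. These arguments use planarity. In higher dimensions the closest result is the theorem of \cite{Cz,CzThin} quoted above. That theorem allows any dimension and does not need cocompactness. Our proofs use both $d=3$ and cocompactness, and we make no claim without them.

The other main result of \cite{Cz} is $\pc<\pu$ for many reflection groups. Hutchcroft \cite{Hut} proved this for all non-amenable hyperbolic quasi-transitive graphs, and the preprint \cite{OAI} removes hyperbolicity. We use \cite{Hut} only for the inequality $\pc<p_0$. Exponential decay of $\tau_p$ below the $\ell^2$ threshold is proved in \cite{HutL2}, and percolation relative to subgroups is studied in \cite{HP}.

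The key ingredient here is the counting estimate of Theorem \ref{count}. It is modelled on Canary's inequality between the bottom of the spectrum of a hyperbolic $3$-manifold and the volume of its convex core \cite{Can}. Its proof combines Tim\'ar's cluster repulsion theorem, Agol's virtual fibering theorem, and the periodic approximation of invariant measures on free groups due to Bowen \cite{Bowen} (see also \cite{Kap}). To pass from this estimate to ends we adapt the nested cuts of Gomory and Hu \cite{GH} and Dunwoody's proof of accessibility \cite{Dun85}.

Section \ref{secdef} contains definitions. In Section \ref{secfin} we state Theorem \ref{count} and deduce that only finitely many ends have large boundary. The main theorem is proved in Section \ref{secmain}, and Theorems \ref{dichotomy} and \ref{fourphases} in Section \ref{secfour}. The proof of Theorem \ref{count} is deferred to Section \ref{seccount}.

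\section{Definitions: invariant families of graphs}\label{secdef}

We use the Harris and BK inequalities and the mass-transport principle, for which see \cite{LP}. The last says that $\sum_hm(1,h)=\sum_hm(h,1)$ for every diagonally invariant $m\colon H\times H\to[0,\infty]$ on a countable group $H$. We also use \emph{deletion}: if $p<1$, an almost sure property of $\omega$ holds a.s.\ for all the configurations $\omega\sm F$ with $F$ finite. The ends of $\omega$ and of $\omega\sm F$ correspond to each other and have the same boundaries. Events which quantify over ends are analytic, hence measurable.

Theorem \ref{mainthm} is trivial for $p=0$. Suppose next that there is a.s.\ a unique infinite cluster. It has one end, by deletion if $p<1$, and because $G$ has one end if $p=1$. The boundary of this end is a tail-measurable closed set, hence non-random and $\Gamma$-invariant, hence equal to $\Sph$. Also $\inf\tau_p>0$ by the Harris inequality. So the theorem holds with $\M_p=\{\Sph\}$.

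It suffices to prove the theorem for a subgroup of finite index in $\Gamma$. Indeed, (a) determines $\M_p$, so $\M_p$ is invariant under the whole group. The stabilisers of its members grow by finite index only, and they are isolated because the members are disjoint. Every closed hyperbolic $3$-manifold has a finite cover which fibres over the circle \cite[Theorem 9.2]{Agol}. Together with Selberg's lemma, this justifies the following.

\begin{assm}\label{assm2}
In Sections \ref{secdef}--\ref{secmain} and \ref{seccount} we have $0<p<1$, and a.s.\ the number of infinite clusters is not one. The group $\Gamma$ is torsion-free, and $\HHH/\Gamma$ is orientable and fibres over the circle.
\end{assm}

\begin{denot}
The distance $d$, the open balls $B(x,r)$ and the closed convex hull $\Hull$ are hyperbolic. In contrast, $\diam$ is always the Euclidean diameter in the ball model. We fix a set $V_0$ of representatives of the $\Gamma$-orbits in $V$. We fix $\ell$ larger than the length of every edge and such that the balls $B(v,\ell)$, $v\in V$, cover $\HHH$.
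\end{denot}

\begin{lem}\label{repulsion}
A.s., for any distinct clusters $C,C'$ and any $j$, only finitely many vertices of $C'$ lie within graph distance $j$ of $C$.
\end{lem}

\begin{proof}
For $j=1$ this is the theorem of Tim\'ar \cite[Theorem 1.1]{Tim}, valid on all unimodular quasi-transitive graphs. Our $G$ is unimodular since it has a discrete quasi-transitive group of automorphisms.

For the induction step, condition on $C=C(v)$, and let $S_j$ be the set of vertices outside $C$ within graph distance $j$ of $C$. Reveal the edges having no endpoint in $C\cup S_j$. A.s.\ each resulting component which contains infinitely many vertices of $S_{j+1}$ sends infinitely many open edges to $S_j$. If $C'\cap S_j$ is finite, then $C'\sm S_j$ is a finite union of revealed components. Hence $C'\cap S_{j+1}$ is finite.
\end{proof}

\begin{denot}
For distinct clusters $C,C'$, let $w_{C,C'}$ be the uniform probability measure on the finite set of $g\in\Gamma$ such that $gV_0$ contains a vertex of $C$ at minimal graph distance from $C'$. This assignment is $\Gamma$-equivariant.
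\end{denot}

\begin{df}
A \emph{placed graph} is a connected countable graph $A$ together with a map $\pos\colon V(A)\to V$, which need not be injective. Geometric notions for $A$, such as diameter and lengths of edges, refer to the positions of its vertices. We call $A$ \emph{$\e$-spread} if it has three vertices at mutual Euclidean distances greater than $\e$.

An \emph{invariant family} $\A$ is a random countable family of placed graphs $A$, each labelled by a cluster $C_A$ of $\omega$, such that the joint law of $(\omega,\A)$ is $\Gamma$-invariant. Additional randomness is allowed, and members may overlap. The \emph{density} of $\A$ is
\[
\dens\A=\Est\sum_{A\in\A}\ \sum_{x\in V(A):\,\pos(x)\in V_0}(1+\deg_Ax).
\]
\end{df}

\section{Finiteness of the number of ends with large boundary}\label{secfin}

The following theorem is proved in Section \ref{seccount}. It is important that it assumes no bound on the lengths of edges.

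\begin{thm}[counting estimate]\label{count}
For each $\e>0$ there is $c=c(G,\Gamma,p,\e)$ such that every invariant family satisfies
\[
\Est\,\#\{A\in\A:A\text{ is $\e$-spread}\}\le c\dens\A .
\]
\end{thm}

\begin{cor}\label{corcount}
\begin{enumerate}
\item[(i)] For each $\e>0$ there is $c'$ such that $\Est\,\#\{A\in\A:\diam A>\e\}\le c'\dens\A$ for every invariant family whose edges have length at most $2\ell$.
\item[(ii)] For each $r$, the expected number of clusters $C$ with $d(o,\Hull C)\le r$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
The expected number of members meeting a given ball $B(o,R)$ is at most a constant times $\dens\A$. If $R$ is large, a member avoiding this ball has edges of Euclidean diameter less than $\e/10$. If its diameter exceeds $\e$, it is then $\e/3$-spread. This proves (i).

A set of small diameter lying outside a large ball is contained in a half-space far from $o$. So (ii) follows from (i), applied to the family of all clusters.
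\end{proof}

\begin{df}
For a cluster $C$, let $X_C$ be the nerve of the cover of $\Hull C$ by the sets $B(v,\ell)\cap\Hull C$, $v\in V$. Let each vertex of $X_C$ outside $C$ point to a neighbour closer to $C$ in the graph metric of $X_C$, chosen by a $\Gamma$-equivariant rule. Following the pointers defines a retraction $y$ from the vertices of $X_C$ to those of $C$. For $L\subseteq C$ put $\hat L=y^{-1}(L)$.
\end{df}

The sets of the cover are convex, so $X_C$ is simply connected by the nerve theorem. It contains the graph $C$ and has uniformly bounded degrees. If $L$ is connected in $C$, then $\hat L$ is connected in $X_C$. By Corollary \ref{corcount}(ii),
\begin{equation}\label{Xfinite}
\Est\sum_C\#\{\text{simplices of $X_C$ with a vertex in }V_0\}<\infty .
\end{equation}

\begin{df}
A \emph{cut} of $C$ is a partition of its vertices into two non-empty \emph{sides} joined by finitely many open edges. The number of these edges is its \emph{order}. A \emph{bond} is a cut with both sides connected. The \emph{track} of a bond $\{L,L'\}$ is the graph formed by the edges of $X_C$ between $\hat L$ and $\hat L'$.
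\end{df}

An end $e$ of $C$ lies on exactly one side of each cut, and the closure of that side contains $\partial e$. The edge set of a cut is a disjoint union of edge sets of bonds, and if the cut separates two ends, then so does one of these bonds. In a connected locally finite graph, each edge belongs to only finitely many bonds of a given order \cite[Proposition 4.1]{TW}.

\begin{lem}\label{null}
A.s., for all $k$ and $\e>0$, only finitely many bonds of order at most $k$ have both sides of diameter greater than $\e$.
\end{lem}

\begin{proof}
First, every track is connected. Indeed, a triangle of $X_C$ contains either no edge of the track or two adjacent ones. So a component of the track is a $\Z/2$-cocycle, hence the coboundary of a function. This function is constant on each of the connected sets $\hat L$ and $\hat L'$, so the component is the whole track.

Fix $k$ and consider only bonds of order at most $k$. An edge $xx'$ of $X_C$ lies in finitely many tracks, because the corresponding bonds all contain an edge of a fixed open path from $y(x)$ to $y(x')$. Call $xx'$ \emph{$R$-bad} if some endpoint of an edge of one of these bonds is at distance at least $R$ from $x$ or $x'$. The components of the graphs of $R$-bad edges, over all clusters, form an invariant family. By \eqref{Xfinite} and dominated convergence, its density tends to $0$ as $R\to\infty$. By Corollary \ref{corcount}(i), a.s.\ for each $\delta>0$ there is $R$ such that all these components have diameter at most $\delta$.

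Take $\delta$ small in terms of $\e$ and $\ell$, and take such an $R$. All but finitely many bonds have an edge with an endpoint $u$ so far from $o$ that $\diam B(u,R)\le\delta$ and $u$ is within Euclidean distance $\delta$ of $\Sph$. The track of such a bond is connected and contains $u$, and its edges which are not $R$-bad lie in $B(u,R)$. So the whole track is within Euclidean distance $2\delta$ of $u$. Therefore some half-space $U$ with $\diam U\le\e$ contains $B(x,\ell)$ for every vertex $x$ of the track.

If $v,v'\in C\sm U$, the segment $[v,v']$ lies in $(\Hull C)\sm U$. The balls covering it give a path from $v$ to $v'$ in $X_C$ which avoids the track. Thus $C\sm U$ lies on one side of the bond, and the other side lies in $U$.
\end{proof}

\begin{prop}\label{finiteends}
For each $\e>0$, the expected number of ends $e$ of all clusters with $\diam\partial e>\e$ is finite.
\end{prop}

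\begin{proof}
\emph{Step 1: nested bonds.} Give the edges independent weights, uniform in $[1,2]$, and let $|\beta|$ denote the total weight of a cut $\beta$. A.s.\ distinct cuts have distinct weights. By Lemma \ref{null}, two distinct thick ends of a cluster are separated by only finitely many bonds of each order. So there is a unique lightest cut separating them, and it is a bond. Call the bonds arising in this way \emph{selected}.

No two selected bonds cross. To see this, let $\beta$ be selected for $e,e'$ and $\gamma$ for $f,f'$. Suppose that all four corners, meaning the intersections of a side of $\beta$ with a side of $\gamma$, are non-empty. For any two opposite corners, the weights of their cuts add up to at most $|\beta|+|\gamma|$. The two corners containing $e$ or $e'$ have weight greater than $|\beta|$, and the two containing $f$ or $f'$ have weight greater than $|\gamma|$. So no corner of the first pair is opposite to one of the second. The first pair has one corner on each side of $\beta$, and the second has one on each side of $\gamma$. This forces both pairs to be the same pair of opposite corners. Then $2|\beta|<|\beta|+|\gamma|$ and $2|\gamma|<|\beta|+|\gamma|$, which is absurd.

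\emph{Step 2: torsos.} Fix $k$. Say that two thick ends of $C$ are in the same \emph{block} if no selected bond of order at most $k$ separates them. For a block $b$, consider those sides of such bonds which do not contain the ends of $b$. By Step 1, any two of them are disjoint or comparable. Each contains a thick end, so by Lemma \ref{null} they contain no infinite increasing chain. Call the maximal ones \emph{branches}. The vertices of $C$ in no branch are the \emph{own vertices} of $b$.

The branches and the singletons of own vertices partition $C$ into \emph{parts}. There are infinitely many parts, since none contains the ends of $b$. The \emph{torso} $A_b$ is the simple graph on the parts in which two parts are adjacent when an open edge joins them. It is connected. We position an own vertex at itself, and a branch at the inner endpoint of its lightest boundary edge. We label $A_b$ by $C$.

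\emph{Step 3: the density of the torsos is bounded independently of $k$.} Call a triangle of $X_C$ \emph{rainbow} for $b$ if $y$ maps its vertices into three different parts. Two distinct blocks of $C$ are separated by a selected bond, and each side of that bond lies in a branch of one of them. So a vertex is an own vertex of at most one block. Two of any three vertices lie on the same side, so a triangle is rainbow for at most one block.

An edge of $A_b$ at an own vertex comes from an open edge at that vertex. Now let an open edge $uv$ join branches $P\ni u$ and $Q\ni v$. Pick $x\in C\sm(P\cup Q)$. Both $C\sm P$ and $C\sm Q$ are connected. So we can walk from $v$ to $x$ avoiding $P$, and then to $u$ avoiding $Q$. With $uv$, this gives a closed walk using exactly one edge between $P$ and $Q$. As $X_C$ is simply connected, the edges between $\hat P$ and $\hat Q$ do not form a $\Z/2$-cocycle. So some triangle contains exactly one of them. This triangle is rainbow for $b$, and its side between $\hat P$ and $\hat Q$ determines the edge $PQ$ of $A_b$.

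Thus each edge of each torso is witnessed by an oriented open edge or by a side of a triangle, and no witness serves twice. Let each witness send unit mass to the positions of both endpoints of its edge. Since torsos have no isolated vertices, mass transport and \eqref{Xfinite} bound their density independently of $k$.

\emph{Step 4: torsos are spread.} Let $e\in b$ and $\xi\in\partial e$. Choose finite sets $F_j\uparrow E$ and vertices $v_j\in e(F_j)$ tending to $\xi$. Each part contains only finitely many $v_j$. By Lemma \ref{null}, the diameters of the parts containing $v_j$ therefore tend to $0$, so their positions tend to $\xi$. If $\diam\partial e>\e$, the continuum $\partial e$ contains three points at mutual distances at least $\e/2$. Hence $A_b$ is $\e/3$-spread.

By Theorem \ref{count}, the expected number of blocks containing an end with $\diam\partial e>\e$ is bounded independently of $k$. As $k\to\infty$, the number of these blocks increases to the number of such ends.
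\end{proof}

\section{Tail triviality---proof of the main theorem}\label{secmain}

Give the set of continua in $\Sph$ with more than one point the Hausdorff topology. By Proposition \ref{finiteends}, the boundaries of thick ends a.s.\ form a locally finite, hence closed, subset of this second countable space. The event that this subset meets a given open set is a tail event. So the subset a.s.\ equals a non-random family $\M=\M_p$. This family is $\Gamma$-invariant, and for each $\e>0$ it has finitely many members of diameter greater than $\e$.

Take a compact $K_0\subseteq\HHH$ with $\Gamma K_0=\HHH$. Only finitely many of the sets $\Hull\Lambda$, $\Lambda\in\M$, meet $K_0$, so $\M$ has finitely many orbits. Fix $\Lambda\in\M$ with stabiliser $H$, and let $g_1\Lambda,\dots,g_m\Lambda$ be those of its translates whose hulls meet $K_0$. Then $\Hull\Lambda\subseteq\bigcup_iHg_i^{-1}K_0$. So $H$ is convex cocompact with limit set $\Lambda$.

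\begin{lem}\label{onecluster}
A.s., for each $\Lambda\in\M$ there is exactly one cluster $C_\Lambda$ whose boundary meets $\Lambda$.
\end{lem}

\begin{proof}
Let $H$ be the stabiliser of $\Lambda$. Choose $C^*$ uniformly among the finitely many clusters having an end with boundary $\Lambda$. Fix $r$ such that $\Hull\Lambda$ lies within distance $r-1$ of $Ho$, and a map $\pi\colon\Gamma\to H$ commuting with left multiplication by $H$.

For every cluster $C\ne C^*$ with $d(ho,\Hull C)\le r$, let $h\in H$ send unit mass distributed according to $\pi_*w_{C,C^*}$. The expected mass sent is finite by Corollary \ref{corcount}(ii), so the mass received is a.s.\ finite. Thus for each $C\ne C^*$ there are only finitely many such $h$.

If $\xi\in\partial C\cap\Lambda$, then $\Hull C$ and $\Hull\Lambda$ contain geodesic rays to $\xi$, and the distance between these rays tends to $0$. This gives infinitely many such $h$, so $C=C^*$.
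\end{proof}

Two distinct ends lie in distinct clusters of some $\omega\sm F$. By deletion and Lemma \ref{onecluster}, at most one end has boundary meeting a given $\Lambda\in\M$. Hence the members of $\M$ are pairwise disjoint, their stabilisers are isolated, and (a) holds. Also $\Sph\notin\M$, since otherwise there would be exactly one infinite cluster. Together with the uniqueness case in Section \ref{secdef}, this gives (d).

\begin{df}
Fix a countable base of the topology of $\HHH\cup\Sph$. A pair $(U,U')$ of basic sets is \emph{separated} if $\Pr_p(U\conn U')<1$, where $U\conn U'$ means that some cluster has vertices in both sets.
\end{df}

\begin{lem}\label{separated}
\begin{enumerate}
\item[(i)] If distinct points $a,b\in\Sph$ do not lie in a common member of $\M$, there is a separated pair with $a\in U$ and $b\in U'$.
\item[(ii)] If $\xi\notin\bigcup\M$, there are a separated pair $(U,U')$ and distinct $g_j\in\Gamma$ such that $\xi\in g_jU$ for all $j$, and each vertex lies in $g_jU'$ for all large $j$.
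\end{enumerate}
\end{lem}

\begin{proof}
(i) By Corollary \ref{corcount}(i), each $\omega\sm F$ a.s.\ has only finitely many clusters of diameter greater than $|a-b|/2$. No end has both $a$ and $b$ in its boundary. By K\"onig's lemma there is a finite $F$ such that no cluster of $\omega\sm F$ has both in its boundary. By the same finiteness, no cluster of $\omega\sm F$ joins sufficiently small basic neighbourhoods $U,U'$ of $a,b$. Some fixed triple $(F,U,U')$ works with positive probability. Closing the edges of $F$ shows that $(U,U')$ is separated.

(ii) Let $\mathcal L_\Lambda$ be the set of unit vectors tangent to geodesics with both endpoints in $\Lambda$. The sets $\mathcal L_\Lambda$, $\Lambda\in\M$, are closed, disjoint, locally finite and permuted by $\Gamma$. By cocompactness, their mutual distances exceed some $3\delta>0$.

If the tangent vectors of the ray $[o,\xi)$ were eventually within $\delta$ of $\bigcup\mathcal L_\Lambda$, they would stay close to a single $\mathcal L_\Lambda$, and then $\xi\in\Lambda$. So there is a sequence of these vectors, tending to infinity, at distance at least $\delta$ from the union. Along a subsequence, their images under suitable distinct $g_j^{-1}\in\Gamma$ converge to a vector outside the union. Let $a,b$ be its forward and backward endpoints. Then $g_j^{-1}\xi\to a$, and $g_j^{-1}v\to b$ for every vertex $v$. Apply (i).
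\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
It remains to prove (b), (c) and (e).

(b) Let $(U,U')$ be separated. By the BK inequality, the number of clusters meeting both sets has a geometric tail, hence a finite second moment. For every ordered pair of distinct clusters $C,C'$, each meeting both $gU$ and $gU'$, let $g\in\Gamma$ send unit mass distributed according to $w_{C,C'}$. By mass transport, a.s.\ each pair $C,C'$ occurs for only finitely many $g$. This holds simultaneously for the countably many separated pairs.

By Lemma \ref{separated}(ii), distinct clusters therefore have no common boundary point outside $\bigcup\M$. By Lemma \ref{onecluster}, they have none in $\bigcup\M$. By deletion the same holds in each $\omega\sm F$, so distinct ends have disjoint boundaries. Moreover, for each $F$ the boundaries of the finitely many components of $C\sm F$ split $\partial C$ into disjoint closed sets. A connected subset of $\partial C$ lies in one of them for each $F$, hence in the boundary of one end.

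(c) Let $\xi\notin\bigcup\M$. The event that $\xi$ lies in the boundary of some cluster is a tail event. On this event, in the notation of Lemma \ref{separated}(ii), we have $g_jU\conn g_jU'$ for all large $j$. By Fatou's lemma its probability is less than $1$, so it is $0$. If $\xi\in\Lambda\in\M$, then opening a finite path shows that $\Pr_p(o\in C_\Lambda)>0$.

(e) Let $\Lambda\in\M$. The event $\{o\in C_\Lambda\}$ a.s.\ coincides with the increasing event $\{\Lambda\subseteq\partial C(o)\}$. So $\tau_p(o,ho)\ge\Pr_p(o\in C_\Lambda)^2>0$ for all $h$ in the infinite stabiliser of $\Lambda$.

Conversely, let $\M=\emptyset$. There are $L$ and $q<1$ such that any two half-spaces at distance at least $L$ are joined with probability at most $q$. Otherwise, take pairs of half-spaces whose distances tend to infinity and whose connection probabilities tend to $1$. Use $\Gamma$ to move the midpoints of their common perpendiculars into $K_0$. Along a subsequence the half-spaces shrink to two distinct points of $\Sph$, contrary to Lemma \ref{separated}(i).

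A path from $u$ to $v$ crosses $m=\lfloor d(u,v)/(L+\ell)\rfloor$ slabs of width $L$ perpendicular to $[u,v]$, placed at distance $\ell$ from each other. The crossing events are independent, so $\tau_p(u,v)\le q^m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The first two statements and $p_0=\ph$ follow from (a)--(c). By \cite[Theorem 2.1]{Hut}, the matrix $\tau_p$ is bounded on $\ell^2(V)$ for some $p>\pc$. Then $\tau_p$ decays, and $\pc<p_0$ by (e). The last statement follows from (c), (d) and Fubini's theorem, because $\bigcup\M_p$ is then a countable union of null sets.
\end{proof}

\section{The fourth phase}\label{secfour}

In this section Assumption \ref{assm2} is dropped.

\subsection{Groups with property FA}

\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
The first statement is immediate from Theorem \ref{mainthm}. We show that a group $\Gamma$ with a proper isolated subgroup $H$ does not have property FA.

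Let $D$ be a component of $\Sph\sm\Lambda_H$. It is simply connected, and its stabiliser in $H$ acts cocompactly on it, so this stabiliser is virtually a closed surface group. A finitely generated subgroup of a convex cocompact Kleinian group of infinite covolume is convex cocompact \cite[Proposition 7.1]{Mor}. So the limit set of the stabiliser is a Jordan curve, and this curve bounds $D$.

If $g\in H$, then $gD$ equals $D$ or is disjoint from it. If $g\notin H$, the curves bounding $D$ and $gD$ are disjoint. Thus the discs $gD$ and $\Sph\sm g\overline D$, $g\in\Gamma$, form a nested family. Only finitely many translates of the limit set of a convex cocompact subgroup have diameter above a given positive bound. So only finitely many of the discs lie between two given ones.

By \cite[Theorem 2.1]{Dun79}, a nested family with this finiteness property is the set of oriented edges of a tree, with inclusion as the natural order on edges. The group $\Gamma$ acts on this tree. Take a loxodromic $g\in\Gamma$ with attracting point in $D$ and repelling point outside $\overline D$. Then $g^nD\subsetneq D$ for large $n$, so $g^n$ has no fixed point in the tree.
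\end{proof}

\subsection{Percolation with wired cosets}

The following is a relative form of Schramm's cycle-counting bound for $\pu$ \cite[Theorem 3.9]{Lyo}.

\begin{lem}\label{wired}
Let $\Theta$ be a hyperbolic group with finite symmetric generating set $S$, and let $H$ be an infinite, proper, quasiconvex, almost malnormal subgroup. In $p$-Bernoulli percolation on the Cayley graph of $(\Theta,S)$, declare in addition any two vertices of the same coset $gH$ connected. There is $\e_0>0$ such that $\inf_g\Pr_p(1\conn g)=0$ for all $p\le\e_0$.
\end{lem}

\begin{proof}
The group $\Theta$ is hyperbolic relative to $H$ \cite[Theorem 7.11]{Bowd}. Write $|\cdot|$ for the $S$-length. We use two results of Osin about the Cayley graph with respect to the alphabet $S\sqcup(H\sm\{1\})$.
\begin{itemize}
\item There is $K$ such that if the $H$-labelled edges of a cycle of length $m$ lie in distinct cosets of $H$, then the $S$-lengths of their labels add up to at most $Km$ \cite[Lemma 2.27]{Osin}.
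\item There is $a\in\Theta$ such that the distance from $1$ to $a^j$ in this graph grows linearly in $j$ \cite[Sections 2 and 4]{OsinEl}.
\end{itemize}

A connection from $1$ to $g=a^j$ gives a path labelled $h_0s_1h_1\cdots s_nh_n$, with $h_i\in H$, which passes through $n+1$ distinct cosets and whose $n$ edges labelled $s_i\in S$ are open. Close it by a shortest $S$-word for $g^{-1}$. The first result gives $\sum|h_i|\le K(2n+1+|g|)$. By the second, there is $\lambda>0$ such that $n\ge\lambda j$ for large $j$, and so $|g|\le|a|n/\lambda$. Spelling out the $h_i$ in $S$ shows that there are at most $K_1^n$ such paths, with $K_1$ independent of $n$ and $j$. Hence $\Pr_p(1\conn a^j)\le\sum_{n\ge\lambda j}(K_1p)^n$, and we take $\e_0=1/(2K_1)$.
\end{proof}

We also need the theorem of Babson and Benjamini \cite{BB} that Cayley graphs of finitely presented one-ended groups have $\pu<1$. On such a graph $\inf\tau_p>0$ for $p$ close to $1$.

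\begin{proof}[Proof of Theorem \ref{dichotomy}(b)]
Let $H$ be a proper isolated subgroup. Fix a finite symmetric generating set $S$ of $\Gamma$ and take $\e_0$ from Lemma \ref{wired}. Let $T_R$ be the set of non-trivial elements of $H$ of length at most $R$ with respect to a finite symmetric generating set $T_1$ of $H$. Let $G$ be the Cayley graph of $(\Gamma,S\cup T_R)$, placed on a free orbit. The added edges stay within cosets of $H$. So $\inf\tau_p=0$ for $p\le\e_0$, and $\pu(G)\ge\e_0$ for every $R$.

Orient the edges of the Cayley graph of $(H,T_1)$. To an edge $(h,ht)$ associate the paths $h,ha,ht$ in $G$, where $a\in T_{R-1}\sm\{t\}$. An edge of $G$ lies on at most $m=4|T_1|$ of all these paths. Replace each edge by $m$ independent parallel copies, open with probability $p/m$. This can only decrease connection probabilities, and it lets us make the paths disjoint. So connections within $H$ dominate Bernoulli percolation on the Cayley graph of $(H,T_1)$ with parameter
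\[
1-\bigl(1-(p/m)^2\bigr)^{|T_{R-1}|-1}.
\]
For $p=\e_0/2$ and large $R$ this is close to $1$, so $\tau_p$ does not decay. By Theorem \ref{mainthm}, $\ph(G)\le\e_0/2$. The remaining inequalities follow from Corollary \ref{maincor} and \cite{BB}.
\end{proof}

\begin{rem}
Every $\Gamma$ has a subgroup of finite index to which (b) applies. Take a quasi-Fuchsian closed surface subgroup $H$ \cite{KM}, and put $Y=\Hull\Lambda_H$. Only finitely many double cosets $HgH\ne H$ have $d(gY,Y)\le1$. Since $H$ is separable \cite{Agol}, some subgroup of finite index contains $H$ and misses them. In this subgroup $H$ is isolated.
\end{rem}

\subsection{Right-angled polyhedra}

\begin{proof}[Proof of Theorem \ref{fourphases}]
\emph{The polyhedron.} Let $n\ge2$. Take cycles $P_1,P_2,P_3,P_4$ of lengths $5,5,5n,5n$. Cone off $P_1$ and $P_4$. Join $P_1$ to $P_2$, and $P_3$ to $P_4$, as in an antiprism. Join the $i$-th vertex of $P_2$ to the vertices $in,\dots,(i+1)n$ of $P_3$. This is a triangulation of the sphere with $10n+12$ vertices, arranged in six layers.

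We check that every $3$-cycle bounds a triangle and every $4$-cycle has a chord. This is clear within a cone. The annulus between $P_i$ and $P_{i+1}$ retracts simplicially onto $P_i$. So a cycle of length at most $4$ in it bounds a disc in the annulus, and this disc has no interior vertices. Finally, a $4$-cycle meeting three layers has two opposite vertices in a middle layer $P_i$, with a common neighbour in each adjacent layer. They are adjacent: for $i\le3$ the neighbours in $P_i$ of a vertex of $P_{i+1}$ form a vertex or an edge, and the neighbours in $P_4$ of a vertex of $P_3$ form an edge.

By Andreev's theorem \cite[Theorem 6.10.2]{Dav}, the triangulation is dual to a compact right-angled polyhedron $\Pi_n$. Its vertices correspond to the standard generators of the reflection group $\Gamma_n$, and adjacent vertices commute. Let $H$ be generated by $P_2$. It is the reflection group of a right-angled pentagon, so it is finitely presented and one-ended.

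\emph{The bound on $\ph$.} Each $s\in P_2$ commutes with $n-1$ generators $u\in P_3$ which are adjacent to no other vertex of $P_2$. For an edge $\{h,hs\}$ of the Cayley graph of $H$, they give $n-1$ paths $h,hu,hus,hs$. All these paths, over all edges, are edge-disjoint. So connections within $H$ dominate percolation on the Cayley graph of $H$ with parameter $1-(1-p^3)^{n-1}$. For $p\ge c_1n^{-1/3}$ with $c_1$ large, $\tau_p$ does not decay. Hence $\ph(G_n)\le c_1n^{-1/3}$.

\emph{The bound on $\pu$.} Let $\Theta$ be generated by $P_1$, $P_2$ and the cone vertex of $P_1$. This group does not depend on $n$: it is generated by the reflections in eleven faces of the right-angled dodecahedron. Both $\Theta$ and $H$ are retracts of the dodecahedral group, so $\Theta$ is hyperbolic and $H$ is quasiconvex in it.

The stabiliser in $\Theta$ of the plane of the twelfth face is $H$. Distinct translates of this plane do not meet, since walls which meet belong to different generators. They are not asymptotic either, since a cocompact group has no parabolic elements. So their ideal circles are disjoint, and $H$ is almost malnormal in $\Theta$.

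We have $\Gamma_n=\Theta*_H\Theta_n$, where $\Theta_n$ is generated by $P_2,P_3,P_4$ and the other cone vertex. The Bass--Serre tree of this splitting shows that a path in $G_n$ which leaves $\Theta$ from a coset $gH$ can return to $\Theta$ only in the same coset. So two vertices of $\Theta$ connected in $G_n$ are connected in the wired model of Lemma \ref{wired}. Hence $\pu(G_n)\ge\e_0$, with $\e_0$ independent of $n$.
\end{proof}

\section{Proof of the counting estimate}\label{seccount}

We now prove Theorem \ref{count}, under Assumption \ref{assm2} and using nothing from Sections \ref{secfin}--\ref{secfour}. We attach a convex set to each member of the family. Non-uniqueness bounds the mean volume of these sets by their mean boundary area, and the Gauss--Bonnet formula bounds the area by the density. The fibration is used to reduce to families whose mean volume is known to be finite.

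\subsection{An isoperimetric inequality}

Let $S$ be a finite symmetric generating set of $\Gamma$. A \emph{cluster function} is a measurable function $f_g(\omega,C)\ge0$ of $g\in\Gamma$, $\omega$ and a cluster $C$ of $\omega$, such that $f_{hg}(h\omega,hC)=f_g(\omega,C)$ for all $h\in\Gamma$. Regarding $f_g$ as a random vector indexed by the clusters, put
\[
\|f\|=\Est\|f_1\|_1,\qquad\|\nabla f\|=\sum_{s\in S}\Est\|f_s-f_1\|_1 .
\]
The next lemma says that the cluster relation is not co-amenable; see \cite{AFH,Hay} for this notion.

\begin{lem}\label{isop}
There is $\kappa$ such that $\|f\|\le\kappa\|\nabla f\|$ whenever $\|f\|<\infty$.
\end{lem}

\begin{proof}
Suppose that $\|f^n\|=1$ and $\|\nabla f^n\|\to0$. The functions $\|f^n_1\|_1^{1/2}$ are almost invariant unit vectors in $L^2(\Pr_p)$. The group $\Gamma$ is non-amenable and torsion-free, and it acts freely on $E$. So the complement of the constants in $L^2(\Pr_p)$ is a multiple of the regular representation and has no almost invariant vectors. Hence $\|f^n_1\|_1\to1$ in $L^1$.

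Normalise $f^n_g$ to a probability vector $\mu^n_g$, using the point mass at $C(go)$ if $f^n_g=0$. Then $\delta_n=\|\nabla\mu^n\|\to0$. For given $n,m$ define $\lambda_g\in\ell^1(\Gamma)$ by
\[
\lambda_g=\Est\sum_{C\ne C'}\mu^n_g(C)\,\mu^m_g(C')\,w_{C,C'} .
\]
Then $\lambda_g$ is the left translate of $\lambda_1$ by $g$, and $\sum_s\|\lambda_s-\lambda_1\|_1\le\delta_n+\delta_m$. By non-amenability there is $\kappa_0=\kappa_0(\Gamma,S)$ such that
\[
\tfrac12\Est\|\mu^n_1-\mu^m_1\|_1\le1-\Est\langle\mu^n_1,\mu^m_1\rangle=\|\lambda_1\|_1\le\kappa_0(\delta_n+\delta_m).
\]
So $\mu^n$ converges to a cluster function $\mu$ with $\|\nabla\mu\|=0$, whose values are probability vectors with $\Est\langle\mu_1,\mu_1\rangle=1$. That is, $\mu_g$ is a.s.\ the point mass at a cluster $C^*(\omega)$ which does not depend on $g$. Hence $C^*(h\omega)=hC^*(\omega)$.

A non-empty invariant random set of vertices is infinite, so $C^*$ is infinite. Let each vertex of every other cluster $C$ send unit mass distributed according to $w_{C,C^*}$. Mass transport shows that all these clusters are finite. This contradicts Assumption \ref{assm2}.
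\end{proof}

\subsection{Convex hulls over free subgroups}

The fibration gives a surjection $\phi\colon\Gamma\to\Z$ whose kernel $\Sigma$ is a closed surface group. Fix a surjection $\psi\colon\Sigma\to\Z$ and put $N=\ker\psi$. Finitely generated subgroups of infinite index in $\Sigma$ are free, and by Scott and Swarup \cite{SS} they are convex cocompact. This applies to all finitely generated subgroups of $N$. In particular their limit sets are totally disconnected.

Choose equivariantly finite sets $Z_v\subseteq\Sph$, $v\in V$, with $B(v,1)\subseteq\Hull Z_v$. By Baire's theorem we may take them disjoint from the limit sets of all finitely generated subgroups of $N$. Put $z=\max_v|Z_v|$. For non-empty $W\subseteq V$ put
\[
Z(W)=\bigcup_{v\in W}Z_v,\qquad K(W)=\Hull\overline{Z(W)} .
\]
For a placed graph $A$, we define $K(A)$ using its set of positions.

Let $\A$ be a random family of placed graphs, invariant under a subgroup $F\le\Gamma$. Define $\dens_F\A$ as before, with representatives of the $F$-orbits in place of $V_0$. For a Borel fundamental domain $\Delta_F$ of $F$ in $\HHH$, put
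\[
\vol_F\A=\Est\sum_A\Vol\bigl(K(A)\cap\Delta_F\bigr),\qquad
\area_F\A=\Est\sum_A\Area\bigl((\bd K(A))\cap\Delta_F\bigr).
\]

\begin{lem}\label{periodic}
Let $H\le N$ have finite rank $k$, and let $W\subseteq V$ be a non-empty union of finitely many $H$-orbits. Then $K(W)/H$ has finite volume, and
\[
\Area\bigl((\bd K(W))/H\bigr)\le2\pi\bigl(2(k-1)+z|W/H|\bigr).
\]
\end{lem}

\begin{proof}
The closure of $Z(W)$ is $Z(W)\cup\Lambda_H$, and the points of $Z(W)$ are isolated in it. In the Klein model $\overline{K(W)}$ is a convex body, so $\overline{K(W)}\sm\Lambda_H$ is a contractible $3$-manifold with boundary. Its quotient $M$ by $H$ is compact, because $H$ is convex cocompact. The boundary surface of $M$ has Euler characteristic $2\chi(M)=2-2k$.

We obtain $K(W)/H$ from $M$ by removing $j\le z|W/H|$ ideal points from this surface. Put such a point at infinity in the upper half-space model. Above some height, $K(W)$ is the vertical cylinder over a compact convex set. So the volume and the boundary area of $K(W)/H$ are finite.

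By Thurston's theorem \cite[Theorem 1.12.1]{EM}, the boundary of the convex hull of a closed subset of $\Sph$ not contained in a circle is a complete hyperbolic surface in its path metric. The Gauss--Bonnet formula gives the area $2\pi(2k-2+j)$.
\end{proof}

\begin{lem}\label{schottky}
Let $F\le N$ be finitely generated, and let $W\subseteq V$ be a union of finitely many $F$-orbits. Let $\A$ be an $F$-invariant random family of graphs placed in $W$, with uniformly bounded edge lengths and $\dens_F\A<\infty$. Then
\[
\vol_F\A<\infty\qquad\text{and}\qquad\area_F\A\le2\pi z\dens_F\A .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the volume.} Choose $\Delta_F$ with closure disjoint from $\Lambda_F$. Outside a large finite set $W_1\subseteq W$, vertices $v$ of $W$ are Euclidean-close to $\Lambda_F$ and to all points of $Z_v$. Members of $\A$ avoiding a large $W_1$ have uniformly small diameter, since otherwise a Hausdorff limit of paths would be a non-trivial continuum in $\Lambda_F$. So for a suitable $W_1$, only members $A$ meeting $W_1$ can have $K(A)\cap\Delta_F\ne\emptyset$. By Lemma \ref{periodic},
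\[
\vol_F\A\le|W_1|\cdot\dens_F\A\cdot\Vol(K(W)/F)<\infty .
\]

\emph{Step 2: decorated trees.} Let $\T$ be the Cayley tree of $F$ for a free basis. Let $W_0$ be a set of representatives of the $F$-orbits in $W$, and project $W$ to $\T$ by sending $fW_0$ to $f$. To $A\in\A$ attach a triple $(T_A,W_A,J_A)$ as follows.
\begin{itemize}
\item $W_A$ is the set of positions of $A$.
\item $T_A$ is the subtree of $\T$ spanned by the projection of $W_A$.
\item $J_A$ is a simple graph on the vertices of $T_A$. It consists of the projections of the edges of $A$, and of one edge from each vertex outside the projection of $W_A$ to a nearest vertex of that projection, chosen equivariantly.
\end{itemize}
The graph $J_A$ is connected. There is a constant $r$ such that its edges have length at most $r$ in $\T$, and each vertex of $T_A$ is within distance $r$ of the projection of $W_A$. Each vertex emits at most one additional edge, so mass transport gives
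\begin{equation}\label{excess}
\Est\sum_{A:\,1\in T_A}\bigl(\deg_{J_A}(1)-2+z|W_A\cap W_0|\bigr)\le z\dens_F\A .
\end{equation}

\emph{Step 3: periodic approximation.} Fix $R>r$. The \emph{pattern} of a triple at a vertex $x$ of its tree is its restriction to the $R$-ball of $\T$ about $x$, translated by $x^{-1}$. There are finitely many patterns. Let $m_\alpha<\infty$ be the expected number of $A$ with $1\in T_A$ and with pattern $\alpha$ at $1$.

Let $a$ be a basis element. Let $\beta$ be a configuration on the intersection of the $R$-balls about $1$ and $a$, whose tree contains $1$ and $a$. By invariance,
\begin{equation}\label{matching}
\sum_{\alpha\text{ restricts to }\beta}m_\alpha=\sum_{a\alpha\text{ restricts to }\beta}m_\alpha .
\end{equation}
These linear equations have integer coefficients. So they have non-negative rational solutions $n_\alpha/n$ arbitrarily close to $m_\alpha$, with the same support.

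Take $n_\alpha$ points of each type $\alpha$. For each $(a,\beta)$, match the points counted on the left of \eqref{matching} with those counted on the right, by directed edges labelled $a$. The resulting finite graph $Q$ has at most one incoming and one outgoing edge with each label at each vertex. So the universal cover of a component, based at a vertex $q$, is a subtree $T^q\ni1$ of $\T$, with deck group $H^q\le F$.

Adjacent patterns agree on their overlap, and the centres of the $R$-balls containing a given set form a subtree of $\T$. Hence the patterns glue to an $H^q$-invariant triple $(T^q,W^q,J^q)$, whose pattern at each vertex is the type of that vertex.

Add to $J^q$ each edge $\{x,xa\}$ of $T^q$ whose endpoints are not joined by $J^q$ inside the $R$-ball about $x$. The result is a connected graph with a free action of $H^q$. So $\operatorname{rank}H^q-1$ is at most the number of edges minus the number of vertices of its quotient.

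Now let $R\to\infty$, choosing the approximations so that $\sum_\alpha|n_\alpha/n-m_\alpha|\to0$. Since the graphs $J_A$ are connected, the number of added edges in all the quotients together is $o(n)$. Take one $q$ in each component of $Q$. Lemma \ref{periodic} and \eqref{excess} give
\begin{equation}\label{approxarea}
\frac1n\sum_q\Area\bigl((\bd K(W^q))/H^q\bigr)\le2\pi z\dens_F\A+o(1).
\end{equation}

\emph{Step 4: passing to the limit.} Let $\nu_R$ give mass $1/n$ to each triple $f(T^q,W^q,J^q)$, where $f\in F/H^q$ and there is one $q$ for each component. Let $\nu$ be the intensity measure of the triples of $\A$. The $\nu_R$-mass of the triples with pattern $\alpha$ at $1$ is $n_\alpha/n$. By invariance, $\nu_R\to\nu$ weakly in the local topology on each compact open set of triples whose tree contains a given vertex.

Choose a continuous $\theta\ge0$ on $\HHH$ whose $F$-translates add up to $1$, and put
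\[
\Phi(T',W',J')=\int_{\bd K(W')}\theta\,\mathrm d\!\Area .
\]
Then $\int\Phi\,\mathrm d\nu_R$ is the left-hand side of \eqref{approxarea}, and $\int\Phi\,\mathrm d\nu=\area_F\A$. It remains to see that $\Phi$ is lower semicontinuous.

The points of $Z(W)$ over a branch of $\T$ starting far from $1$ form a set of small diameter. In all our triples, each vertex of $T'$ is within distance $r$ of the projection of $W'$. So local convergence of triples implies Hausdorff convergence of the sets $\overline{Z(W')}$. Hence the indicators of the convex sets $K(W')$ converge in $L^1_{\mathrm{loc}}$. Perimeter is lower semicontinuous under such convergence.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{count}]
We may assume $\dens\A<\infty$. Fix a finite $P\subseteq\Gamma$. Let $n_P$ be the number of $A\in\A$ having a connected $\e$-spread subgraph positioned in $PV_0$. By monotone convergence, it suffices to prove $\Est\,n_P\le c\dens\A$ with $c$ independent of $P$ and $\A$.

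\emph{Cutting the family.} Choose $t\in\Gamma$ with $\phi(t)=1$ and $b\in\Sigma$ with $\psi(b)=1$, and put
\[
D=\{b^jt^i:0\le i<I,\ 0\le j<J\}.
\]
The cosets $Nx$, $x\in D$, are distinct. For $g\in P$ we have $b^jt^ig\in ND$ as soon as
\[
0\le i+\phi(g)<I\qquad\text{and}\qquad0\le j+\psi\bigl(t^igt^{-i-\phi(g)}\bigr)<J .
\]
So if first $I$ and then $J$ is taken large, at least half of the $x\in D$ satisfy $xP\subseteq ND$. Choose a finitely generated $F\le N$ such that $xP\subseteq FD$ for all these $x$, and put $W=FDV_0$.

For $u\in\Gamma/F$, keep in each $A\in\A$ only the vertices positioned in $uW$, and the edges between them no longer than the largest distance between points of $PV_0$. Let $\A_u$ be the family of the resulting components, with inherited labels. The disjoint union $\A'$ of the $\A_u$ is an invariant family.

The translates $u^{-1}\Delta_\Gamma$, over representatives $u$ of $\Gamma/F$, make up a fundamental domain of $F$. Also $\dens_F\A_1\le|D|\dens\A$. So Lemma \ref{schottky} gives
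\begin{equation}\label{areabound}
\vol_\Gamma\A'=\vol_F\A_1<\infty,\qquad\area_\Gamma\A'=\area_F\A_1\le2\pi z|D|\dens\A .
\end{equation}
We have $PV_0\subseteq uW$ for at least $|D|/2$ distinct cosets $u=x^{-1}F$. Hence
\begin{equation}\label{manyspread}
\#\{A\in\A':A\text{ is $\e$-spread}\}\ge\tfrac12|D|\,n_P .
\end{equation}
The constants $c_3,c_4$ below do not depend on $P$, $D$, $F$ or $\A$.

\emph{Volume is bounded by area.} Choose a smooth compactly supported $\theta\ge0$ whose $\Gamma$-translates add up to $1$, and define the cluster function
\[
f_g(\omega,C)=\Est\Bigl[\sum_{A\in\A':\,C_A=C}\ \int_{K(A)}\theta(g^{-1}x)\,\mathrm dx\Bigm|\omega\Bigr].
\]
Then $\|f\|=\vol_\Gamma\A'<\infty$. For $s\in S$ the function $\theta(s^{-1}\cdot)-\theta$ has integral zero, so it is the divergence of a smooth compactly supported vector field. The divergence theorem gives $\|\nabla f\|\le c_3\area_\Gamma\A'$. By Lemma \ref{isop},
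\begin{equation}\label{volbound}
\vol_\Gamma\A'\le\kappa c_3\area_\Gamma\A' .
\end{equation}

\emph{A spread member has volume or area near $o$.} There is $r=r(\e)$ such that, for every $\e$-spread $A$, the set $K(A)\cap B(o,r)$ contains a totally geodesic disc of radius $1/4$. Indeed, if the three vertices in the definition are all far enough from $o$, their triangle is close to an ideal triangle from a compact family. Otherwise we use the unit ball about one of them.

Each unit segment issuing perpendicularly from this disc either lies in $K(A)$ or meets $\bd K(A)$. Orthogonal projection to a plane does not increase area. So the volume of $K(A)$ plus the area of $\bd K(A)$, both taken in $B(o,r+1)$, is at least an absolute positive constant. Therefore
\[
\Est\,\#\{A\in\A':A\text{ is $\e$-spread}\}\le c_4\bigl(\vol_\Gamma\A'+\area_\Gamma\A'\bigr).
\]
Combining this with \eqref{areabound}, \eqref{manyspread} and \eqref{volbound}, and cancelling $|D|$, we obtain
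\[
\Est\,n_P\le4\pi zc_4(1+\kappa c_3)\dens\A .\qedhere
\]
\end{proof}

\end{document}
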